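\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}

\begin{document}

\title{Log-normality of weakly dissipative Anosov attractors and the limits of its universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady state produced by a compressible perturbation of size $\epsilon$ of a volume-preserving Anosov flow. The dimension $d$ is arbitrary and the contraction rates need not be equal. We assume that the fastest contracting directions form a dominated bundle, along which the time-integrated divergence self-averages. We prove that the coarse-grained density is then asymptotically log-normal, jointly and uniformly in all small scales. The dimension of every real order $\alpha$ is $d-\alpha\Delta+o(\epsilon^2)$, where $\Delta$ is the Kaplan-Yorke codimension. The perturbation is not required to be generic. Self-averaging is verified for three classes of systems, and it cannot be dropped: for a hyperbolic automorphism of a torus the law holds for all perturbations if and only if the fastest contracting subspace is dense.
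\end{abstract}
\maketitle

A chaotic system that exchanges entropy with its surroundings settles into a steady state with a singular phase space density, the Sinai-Ruelle-Bowen (SRB) measure \cite{BowenRuelle}. Far from equilibrium the fine structure of this measure depends on all details of the dynamics. Fouxon argued that close to equilibrium only one number survives \cite{Fouxon,Fouxon2}. The density averaged over a small ball should be log-normal, and the dimension of order $\alpha$ should be $d-\alpha\Delta$, with $\Delta$ the Kaplan-Yorke codimension. His argument follows the ball back in time until its longest axis is about to become macroscopic. It then takes the mass in the resulting set to be equal to its volume.

The last step is harmless if there is a single contraction rate. Otherwise the set is an extremely thin filament. The density on it is a product of further fluctuating factors, comparable in number to those already counted, and these must average out along the filament. The same difficulty underlies the Kaplan-Yorke conjecture, which is posed for typical systems because it has exceptions, such as suitable direct products \cite{Frederickson,KMY}.

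For conformal hyperbolic systems the spectrum of dimensions follows from the thermodynamic formalism \cite{PesinWeiss,PesinSadovskaya}. Gaussian fluctuations of the logarithm of the mass are known for conformal systems and certain skew products \cite{Leplaideur}. A dimension loss quadratic in the field was proved for the planar Lorentz gas \cite{CELS}, cf. the relation between dimension and variance in \cite{McMullen}. For thermostatted systems with many degrees of freedom the quadratic law was derived for the Kaplan-Yorke expression, rather than for the dimension itself \cite{Evans}. The rigorous non-conformal results known to us mostly use noise \cite{LY}, hold for almost every member of a family \cite{Galli}, or concern planar repellers and iterated function systems \cite{Li,FFL}. For random flows the spectrum was related to the statistics of stretching by a scaling argument \cite{BGH}.

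Here we prove the log-normal law for deterministic non-conformal flows in any dimension. We identify a condition that makes the filaments self-average, and we show that chaos alone does not suffice. The condition involves only the incompressible dynamics and the first-order divergence. The idea is to write the divergence, up to a small remainder, as the divergence of a field that points along the fastest contracting direction. Such a field only slides mass along the filament. Removing a change of density by a flow goes back to Moser \cite{Moser}. Integration by parts along invariant leaves is borrowed from response theory \cite{Ruelle1}, where equidistribution of strong leaves was exploited in \cite{Dolgopyat}.

We now specify the setting. The phase space is a closed connected $d$-dimensional Riemannian manifold of unit volume. Angular brackets denote the volume average and $|\Omega|$ is the volume of $\Omega$. The velocity $\bm v$ is a $C^\infty$ function of the point and of a parameter $\epsilon\geq 0$. At $\epsilon=0$ it is an incompressible Anosov field $\bm u$, so that
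\begin{equation}
w\equiv\nabla\cdot\bm v=\epsilon w_1+O(\epsilon^2).
\end{equation}
Maps are included by suspension, which adds one to $d$ and to all dimensions. We write $f^t$ for the flow and set
\begin{equation}
S_{t,t'}\psi=\int_t^{t'}\psi\circ f^{-s}ds,\qquad S_t=S_{0,t}.
\end{equation}
A unit density released at time $-t$ evolves into
\begin{equation}
d\mu_t=e^{\rho_t}dx,\qquad \rho_t=-S_tw,
\end{equation}
and the time averages of $\mu_t$ converge to the SRB measure $\mu$. Let $m_l(x)=\mu(B(x,l))$ be the mass in a ball of radius $l$, and let $n_l=m_l/|B(x,l)|$. Throughout, $l$ is below a fixed small fraction of the injectivity radius, $l<1$, and $L=\ln(1/l)$.

For a H\"older function $\psi$ with zero mean, the flow of $\bm u$ defines the Green-Kubo variance
\begin{equation}
\sigma^2(\psi)=\lim_{T\to\infty}T^{-1}\langle (S_T\psi)^2\rangle .
\end{equation}
If $-\lambda$ is the lowest Lyapunov exponent of $\bm u$, we put
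\begin{equation}
E=\sigma^2(w_1),\qquad \Delta=\frac{\epsilon^2E}{2\lambda}.
\end{equation}

We make two assumptions, both on the flow of $\bm u$. The first is that the stable bundle is a sum $F\oplus G$ of continuous invariant bundles with
\begin{equation}
\|Df^t|_F\|\,\|(Df^t|_G)^{-1}\|\leq Ce^{-ct},\qquad t\geq 0, \label{domination}
\end{equation}
and that all Lyapunov exponents of the volume in $F$ equal $-\lambda$. The latter is automatic if $F$ is one-dimensional. The case $G=0$ is allowed, and otherwise the exponents in $G$ are unrestricted. The bundle $F$ is tangent to a foliation, whose leaves we call fast.

In a foliation box $U$, let $\Pi$ be the average over the fast plaques with respect to the conditional measures of the volume. The second assumption is {\it self-averaging}: for every sufficiently small box and every continuous $\theta\geq0$ with compact support in it,
\begin{equation}
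\int_U\left[\Pi(\theta\,S_Tw_1)\right]^2dx=o(T),\qquad T\to\infty. \label{SA}
\end{equation}
Without $\Pi$ the left-hand side would be of order $T$.

Our main result is the following. {\it Under these two assumptions, for any fixed real $\gamma_1,\ldots,\gamma_k$ and all scales $l_1\geq\ldots\geq l_k$,}
\begin{eqnarray}
\ln\langle n_{l_1}^{\gamma_1}\cdots n_{l_k}^{\gamma_k}\rangle&=&\Delta\sum_{j=1}^k\Gamma_j(\Gamma_j-1)(L_j-L_{j-1})\nonumber\\
&&+\,o(1+\epsilon^2L_k). \label{main}
\end{eqnarray}
Here $L_j=\ln(1/l_j)$, $L_0=0$ and $\Gamma_j=\gamma_j+\ldots+\gamma_k$. The ratio of the error to $1+\epsilon^2L_k$ tends to zero as $\epsilon\to0$, uniformly in the scales. The uniformity lets us take $l\to0$ first, which gives the dimensions. It also lets us keep $\epsilon^2L$ fixed, which gives the log-normal distribution.

Below, constants do not depend on $\epsilon$, on the scales or on time, and $o(1)$ refers to $\epsilon\to0$. We fix $0<c\leq\lambda$ so that all stable vectors contract at least as $Ce^{-ct}$ for all small $\epsilon$. The proof uses three facts from the theory of hyperbolic flows.

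The first fact concerns regularity. For small $\epsilon$ the flow is a transitive Anosov flow and the splitting persists. In finitely many fixed coordinate boxes the fast plaques are graphs over a fixed cube. These graphs, and the positive conditional densities of the volume on them, have uniformly bounded derivatives of every order along the leaves. They are uniformly H\"older across the leaves and continuous in $\epsilon$ \cite{HPS,BrinPesin,LMM}. We call a family of functions or fields with these properties regular. By interpolation, leafwise derivatives of a regular family are regular, and a regular family converges as $\epsilon\to0$ in a H\"older norm. We denote this norm by $\|\cdot\|$, fixing a sufficiently small exponent. For regular $\phi$, the first two leafwise derivatives of $\phi\circ f^s$ are $O(e^{-cs})$.

The second fact is that $\mu$ and the volume hardly differ across the stable leaves. For an open set $\Omega$, let $\Omega^+$ be the union of the unit stable discs centered in $\Omega$. Then, uniformly in $\Omega$,
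\begin{equation}
\mu(\Omega)\leq e^{o(1)}|\Omega^+|,\qquad |\Omega|\leq e^{o(1)}\mu(\Omega^+). \label{stable}
\end{equation}
To see this, take a smooth partition of unity $\theta_i$ subordinate to small boxes with local product structure. Let $\pi_i$ project the $i$th box along stable plaques onto a fixed transversal. Both $\mu$ and the volume have uniformly H\"older conditional densities on weak unstable plaques, and the stable holonomy has a uniformly H\"older Jacobian. Hence the projections of $\theta_i\mu$ and $\theta_idx$ have uniformly H\"older densities. Since $\mu$ tends weakly to the volume \cite{Ruelle2}, these densities have the same uniform limit. With $\Omega_i=\pi_i(\Omega\cap{\rm supp}\,\theta_i)$ this gives
\[
\mu(\Omega)\leq\sum_i\int_{\pi_i^{-1}\Omega_i}\!\!\theta_i\,d\mu\leq|\Omega^+|+o(1)\sum_i|\Omega_i|,
\]
and the same with the two measures exchanged. The same convergence, for a bump function equal to one near ${\rm supp}\,\theta_i$, shows that $|\Omega_i|$ is at most $C|\Omega^+|$ and at most $C\mu(\Omega^+)$. This proves Eq.~(\ref{stable}).

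The third fact is a uniform version of the cumulant expansion. Let $\nu$ be the SRB measure of the reversed flow. For functions $\psi_j$ of small norm and times $0=\tau_0\leq\ldots\leq\tau_k$,
\begin{eqnarray}
\ln\Big\langle\exp\sum_jS_{\tau_{j-1},\tau_j}\psi_j\Big\rangle&=&\sum_j(\tau_j-\tau_{j-1})P(\psi_j)\nonumber\\
&&\hspace{-2em}+\,O(\max_j\|\psi_j\|)+o(1), \label{pressure}
\end{eqnarray}
uniformly in the times, where
\begin{equation}
P(\psi)=\nu(\psi)+\tfrac12\sigma_\epsilon^2(\psi)+O(\|\psi\|^3). \label{expansion}
\end{equation}
Here $\sigma_\epsilon^2$ is the asymptotic variance in the state $\nu$. It is a bounded quadratic form. If $\psi_\epsilon\to\psi_0$ in norm, then $\nu(\psi_\epsilon)\to\langle\psi_0\rangle$ and $\sigma_\epsilon^2(\psi_\epsilon)\to\sigma^2(\psi_0-\langle\psi_0\rangle)$.

We include the derivation, since the size of the error in Eq.~(\ref{pressure}) matters. The exponential changes by a factor $\exp O(\max\|\psi_j\|)$ along unit unstable discs. Applying Eq.~(\ref{stable}) for the reversed flow to its superlevel sets, we may replace the volume by $\nu$. The reversed flow with the measure $\nu$ is coded by a suspension over a Gibbs measure on a mixing subshift of finite type \cite{BowenRuelle}. By structural stability the subshift can be kept fixed. The coding, the roof function $r$ and the potential are then uniformly H\"older and continuous in $\epsilon$ \cite{LMM,Contreras}.

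By Sinai's lemma \cite{PP} we can move the cross-section so that $r$ depends only on the past symbols. The integral $\hat\psi$ of $\psi$ over one return has the same property after adding a coboundary of size $O(\|\psi\|)$. The successive pasts $\omega_n$ form a Markov chain. Its transition operator ${\cal L}$ is the normalized Ruelle operator, which has a spectral gap \cite{PP}. Analytic perturbation theory and the implicit function theorem give $P(\psi)=O(\|\psi\|)$ and $h=1+O(\|\psi\|)$ such that ${\cal L}(e^{\hat\psi-Pr}h)=h$. Therefore
\[
h(\omega_n)\exp\sum_{i=1}^n(\hat\psi-Pr)(\omega_i)
\]
is a martingale. Stopping it at the first returns after the times $\tau_j$, one interval after another, gives Eq.~(\ref{pressure}). The function $P$ is analytic in $\psi$, uniformly and continuously in $\epsilon$. Its first two derivatives are the mean and the variance, which is Eq.~(\ref{expansion}).

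The same coding at $\epsilon=0$ gives, for $\chi$ with zero mean,
\begin{equation}
\sigma^2(\chi)\leq C\langle\chi^2\rangle\ln(2+\|\chi\|)+C. \label{variance}
\end{equation}
Indeed, $\sigma^2(\chi)$ is proportional to the sum of the correlations of $\hat\chi$. Each of these is at most $C\langle\chi^2\rangle$, and also at most $C\|\chi\|^2$ times a factor that decays exponentially in the lag.

Mass conservation, $\langle e^{\rho_t}\rangle=1$, implies $P(-w)=0$. Together with Eq.~(\ref{expansion}) this yields $\nu(w)=\epsilon^2E/2+o(\epsilon^2)$ and, for every real $a$,
\begin{equation}
P(-aw)=\tfrac12a(a-1)\epsilon^2E+o(\epsilon^2). \label{Pw}
\end{equation}
This is the sum rule of \cite{Fouxon}. It shows that $e^{\rho_{L/\lambda}}$ has the moments claimed in Eq.~(\ref{main}). What needs proof is that the remaining factor in
\begin{equation}
n_l=e^{\rho_{L/\lambda}}R_l
\end{equation}
is negligible. We shall show that {\it for every real $a$}
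\begin{equation}
\ln\langle R_l^a\rangle\leq o(1+\epsilon^2L). \label{core}
\end{equation}
By Jensen's inequality it suffices to treat $|a|\geq1$.

We first reduce the problem to a finite time. Apply Eq.~(\ref{stable}) to the preimages of balls at time $-t$ and use the invariance of $\mu$. This gives
\begin{eqnarray}
m_l(x)&\leq&e^{o(1)}\mu_t\left(B(x,l+Ce^{-ct})\right),\nonumber\\
m_l(x)&\geq&e^{o(1)}\mu_t\left(B(x,l-Ce^{-ct})\right). \label{finite}
\end{eqnarray}
If $L\leq\epsilon^{-1/2}$, we take $t=3\epsilon^{-1/2}/c$. Since $|\rho_t|\leq C\epsilon t$, we get $R_l=1+o(1)$ uniformly, and Eq.~(\ref{core}) holds. From now on $L>\epsilon^{-1/2}$, and we use Eq.~(\ref{finite}) at the time $t_1=3L/c$. The radii there can then be replaced by $l_\pm=(1\pm\epsilon)l$. In particular, at every point,
\begin{equation}
|\ln n_l|\leq C\epsilon L+o(1). \label{crude}
\end{equation}

Fix $0<\delta<1/10$ and set
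\begin{equation}
t_-=(1-4\delta)L/\lambda,\qquad t_+=t_-+6\delta L/c<t_1.
\end{equation}
Constants may now depend on $a$ and $\delta$, except that $C_*$ does not depend on $\delta$. We show that most balls stay small up to the time $t_-$, and are stretched along all fast directions by the time $t_+$. Define the H\"older functions
\begin{eqnarray*}
\beta^+(x)&=&T_0^{-1}\ln\|Df^{-T_0}(x)\|,\\
\beta^-(x)&=&-T_0^{-1}\ln\|Df^{T_0}|_F(f^{-T_0}x)\|.
\end{eqnarray*}
By the first assumption and the subadditive ergodic theorem, we can choose $T_0$ so that they are positive and $|\langle\beta^\pm\rangle-\lambda|<\delta\lambda$ at $\epsilon=0$. Cutting an orbit into blocks of length $T_0$ and averaging over the position of the cuts gives
\begin{eqnarray}
\|Df^{-t}(x)\|&\leq&Ce^{S_t\beta^+(x)},\nonumber\\
\|Df^t|_F(f^{-t}x)\|&\leq&Ce^{-S_t\beta^-(x)}. \label{blocks}
\end{eqnarray}
Call $x$ good if $|S_{t_-}\beta^\pm(x)-\lambda t_-|\leq2\delta\lambda t_-$ for both signs. Apply Eq.~(\ref{pressure}) to small fixed multiples of $\beta^\pm-\nu(\beta^\pm)$ and use Chebyshev's inequality. The bad points then have volume at most $Ce^{-c'L}$, with $c'>0$ independent of $\epsilon$.

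Let $x$ be good, so that $S_t\beta^+(x)\leq(1-2\delta)L$ for $t\leq t_-$. Suppose that the preimages of $B(x,3l)$ stay within distance $l^\delta$ of those of $x$ up to some time $t\leq t_-$. Then $S_t\beta^\pm$ vary by less than one over the ball, because $L$ times any positive power of $l$ is small. By Eq.~(\ref{blocks}) the distance is in fact at most $Cl^{2\delta}$. By continuity the supposition holds up to $t_-$. Using also $S_{t_-}\beta^-(x)\geq(1-6\delta)L$, we obtain for $z\in B(x,3l)$ and $t\geq t_+$
\begin{eqnarray}
|\rho_{t_-}(z)-\rho_{t_-}(x)|&\leq&\epsilon, \label{flat}\\
\|Df^t|_F(f^{-t}z)\|&\leq&Cl\,e^{-c(t-t_+)}. \label{slow}
\end{eqnarray}

We next use self-averaging to move the divergence onto the fast leaves. Let $\phi=T^{-1}S_Tw_1$, computed with the flow of $\bm u$. Take a smooth partition of unity $\theta_i$ subordinate to small foliation boxes. Take also smooth functions $\hat\theta_i\geq0$, supported in the same boxes and equal to one near ${\rm supp}\,\theta_i$. With the plaque averages $\Pi_i$ of the perturbed flow, put
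\begin{equation}
\chi=\sum_i\hat\theta_i\,\frac{\Pi_i(\theta_i\phi)}{\Pi_i\hat\theta_i},
\end{equation}
where a term is zero on plaques that miss ${\rm supp}\,\theta_i$. The $i$th term differs from $\theta_i\phi$ by a function that has compact support and zero mean on each plaque.

In a cube, a compactly supported function with zero integral is the divergence of a compactly supported field. The field is given by a linear formula, obtained by integrating in one coordinate after another, which is bounded in every $C^j$ norm. We apply this formula to the difference times the conditional density, and divide the resulting field by that density. Summing over $i$ gives a regular field $\bm W$, tangent to the fast leaves, with $\nabla\cdot\bm W=\phi-\chi$. This means that
\begin{equation}
\langle\zeta\,(\phi-\chi)\rangle=-\langle\bm W\cdot\nabla\zeta\rangle \label{parts}
\end{equation}
for all continuous $\zeta$ that are $C^1$ along the leaves.

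Set $\bm V=\epsilon\bm W$ and $\xi_1=w-\nabla\cdot\bm V$. Then $\xi_1/\epsilon$ converges in norm to $\xi_0=(w_1-\phi)+\chi$, where now $\epsilon=0$. The function $w_1-\phi$ is a derivative along $\bm u$, so $\sigma^2(\xi_0)=\sigma^2(\chi)$. By Eq.~(\ref{SA}) we have $\langle(T\chi)^2\rangle=o(T)$, while $\|T\chi\|\leq e^{CT}$. Hence Eq.~(\ref{variance}), applied to $T\chi$, shows that $\sigma^2(\chi)\to0$ as $T\to\infty$. We fix $T$ so that
\begin{equation}
\sigma^2(\xi_0)\leq\delta. \label{small}
\end{equation}

A second-order correction is needed, because the times of interest are of order $\epsilon^{-2}$ or longer. Define
\begin{equation}
\xi_2=-\int_0^\infty\bm V\cdot\nabla(\xi_1\circ f^s)\,ds,
\end{equation}
and let $\xi=\xi_1+\xi_2$ and $\psi=\xi-w=\xi_2-\nabla\cdot\bm V$. The integrand and its leafwise gradient are $O(\epsilon^2e^{-cs})$, and its H\"older norm is $O(\epsilon^2e^{Cs})$. Therefore $\xi_2$ and its leafwise gradient are $O(\epsilon^2)$. By interpolation, so is $\|\xi_2\|$.

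For $t\geq t_+$ consider the auxiliary measure
\begin{equation}
d\tilde\mu_t=\exp(S_{t_+,t}\psi)\,dx.
\end{equation}
In the variable $y=f^{-t}x$ it equals $e^{H_t(y)}dy$, with
\[
H_t=\int_0^{t-t_+}\xi\circ f^s\,ds+\int_{t-t_+}^tw\circ f^s\,ds.
\]
For a smooth function $\zeta$, Eq.~(\ref{parts}) gives
\begin{eqnarray}
\frac{d}{dt}\tilde\mu_t(\zeta)&=&\int\zeta(f^ty)\,\psi(y)\,e^{H_t(y)}dy\nonumber\\
&=&\tilde\mu_t\left(\bm Y_t\cdot\nabla\zeta+b_t\zeta\right). \label{transport}
\end{eqnarray}
Here $\bm Y_t(f^ty)=Df^t(y)\bm V(y)$ and $b_t\circ f^t=\xi_2+\bm V\cdot\nabla H_t$. By the choice of $\xi_2$,
\begin{eqnarray*}
b_t\circ f^t&=&\int_0^{t-t_+}\bm V\cdot\nabla(\xi_2\circ f^s)\,ds\\
&&-\int_{t-t_+}^\infty\bm V\cdot\nabla(\xi_1\circ f^s)\,ds\\
&&+\int_{t-t_+}^t\bm V\cdot\nabla(w\circ f^s)\,ds,
\end{eqnarray*}
so that
\begin{equation}
|b_t|\leq C\left(\epsilon^3+\epsilon^2e^{-c(t-t_+)}\right). \label{source}
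\end{equation}
Thus $\tilde\mu_t$ obeys a continuity equation with a negligible source. This has two consequences.

First, taking $\zeta=1$ and $t\to\infty$ shows that $P(\psi)=O(\epsilon^3)$. By Eq.~(\ref{expansion}), $P(\psi-a\xi)$ is, up to $o(\epsilon^2)$, a quadratic polynomial in $a$ with leading coefficient $\epsilon^2\sigma^2(\xi_0)/2$. It vanishes at $a=1$, where $\psi-\xi=-w$. Therefore
\begin{equation}
P(\psi-a\xi)=\tfrac12a(a-1)\epsilon^2\sigma^2(\xi_0)+o(\epsilon^2). \label{Pxi}
\end{equation}

Second, $\tilde\mu_t$ gives a good ball almost its volume. By Eq.~(\ref{slow}), the speed $|\bm Y_t|$ in $B(x,3l)$ is at most $s(t)=C\epsilon l\,e^{-c(t-t_+)}$. Use Eq.~(\ref{transport}) with the moving test functions
\[
\zeta_t(z)=\vartheta\Big({\rm dist}(x,z)\pm\int_{t_+}^ts(t')\,dt'\Big),
\]
where $\vartheta$ is a smooth non-increasing approximation to a step near $l$. The quantity $\partial_t\zeta_t+\bm Y_t\cdot\nabla\zeta_t$ is non-positive for the upper sign and non-negative for the lower one. The total displacement is $O(\epsilon l)$, and $\tilde\mu_{t_+}$ is the volume. Integrating in time and using Eq.~(\ref{source}), we find for $\tilde\mu\equiv\tilde\mu_{t_1}$ and good $x$
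\begin{equation}
\tilde\mu\left(B(x,l_\pm)\right)=|B(x,l)|\,e^{O(\epsilon+\epsilon^3L)}. \label{volume}
\end{equation}

We can now prove Eq.~(\ref{core}). By the definitions,
\[
d\mu_{t_1}=e^{\rho_{t_-}+Z}d\tilde\mu,\qquad Z=-S_{t_-,t_+}w-S_{t_+,t_1}\xi.
\]
Let $x$ be good. By Eqs.~(\ref{finite}), (\ref{flat}) and (\ref{volume}), the quantity $n_le^{-\rho_{t_-}}$ at $x$ is at most the $\tilde\mu$-average of $e^Z$ over $B(x,l_+)$. It is also at least the corresponding average over $B(x,l_-)$. Both bounds hold up to a factor $\exp o(1+\epsilon^2L)$. We use the first bound for $a\geq1$ and the second for $a\leq-1$. In either case Jensen's inequality gives
\[
\left(n_le^{-\rho_{t_-}}\right)^a(x)\leq\frac{e^{o(1+\epsilon^2L)}}{|B(x,l)|}\int_{B(x,l_+)}e^{aZ}d\tilde\mu .
\]
We integrate over the good points and exchange the order of integration. Up to a factor of the same kind, the result is at most $\int e^{aZ}d\tilde\mu$. By Eq.~(\ref{pressure}) the logarithm of this integral is
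\[
(t_+-t_-)P(-aw)+(t_1-t_+)P(\psi-a\xi)+o(1).
\]
The first interval has length $6\delta L/c$. On the second one we use Eqs.~(\ref{small}) and (\ref{Pxi}). So the sum is at most $C_*\delta\epsilon^2L+o(1+\epsilon^2L)$.

By Eq.~(\ref{crude}), the bad points contribute at most $Ce^{(C\epsilon-c')L}=o(1)$ to the average. Finally, $\rho_{t_-}$ and $\rho_{L/\lambda}$ differ by an integral over a time $4\delta L/\lambda$. The Cauchy-Schwarz inequality, the bound just obtained with $2a$ in place of $a$, and Eqs.~(\ref{pressure}) and (\ref{Pw}) then give
\[
\ln\langle R_l^a\rangle\leq C_*\delta\epsilon^2L+o(1+\epsilon^2L).
\]
Since $\delta$ is arbitrary, Eq.~(\ref{core}) follows.

To obtain Eq.~(\ref{main}), write the product of densities as $e^XR$, where $X=\sum\gamma_j\rho_{L_j/\lambda}$ and $R=\prod R_{l_j}^{\gamma_j}$. By Eq.~(\ref{core}) and H\"older's inequality, every real moment of $R$ is at most $\exp o(1+\epsilon^2L_k)$. For $0<\eta<1$,
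\begin{eqnarray*}
\langle e^XR\rangle&\leq&\langle e^{X/(1-\eta)}\rangle^{1-\eta}\langle R^{1/\eta}\rangle^\eta,\\
\langle e^{(1-\eta)X}\rangle&\leq&\langle e^XR\rangle^{1-\eta}\langle R^{1-1/\eta}\rangle^\eta .
\end{eqnarray*}
By Eqs.~(\ref{pressure}) and (\ref{Pw}), $\ln\langle e^{zX}\rangle$ is given by the right-hand side of Eq.~(\ref{main}) with $\Gamma_j$ replaced by $z\Gamma_j$. Taking $\eta$ arbitrarily small completes the proof.

We turn to the consequences. Let $E>0$, take $l=e^{-s/\Delta}$, and choose the point $x$ uniformly at random. Then Eq.~(\ref{main}) gives the convergence of the joint moment generating functions of $\ln n_l$ at any finite set of values $s>0$. Hence, in the sense of finite-dimensional distributions,
\begin{equation}
\ln n_{\exp(-s/\Delta)}\ \longrightarrow\ \sqrt2\,{\cal B}_s-s, \label{brownian}
\end{equation}
where ${\cal B}$ is a standard Brownian motion. The density is thus a log-normal cascade with independent multipliers at successive scales.

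The dimensions are defined for $\alpha\neq1$ by
\begin{equation}
D(\alpha)=\lim_{l\to0}\frac{\ln\int m_l^{\alpha-1}d\mu}{(\alpha-1)\ln l},
\end{equation}
where either the upper or the lower limit may be taken. For $z\in B(y,l/2)$ we have $m_{l/2}(y)\leq m_l(z)\leq m_{3l/2}(y)$. Integrating over $y$ places $l^{-d(\alpha-1)}\int m_l^{\alpha-1}d\mu$ between constant multiples of $\langle n_{l/2}^\alpha\rangle$ and $\langle n_{l/2}n_{3l/2}^{\alpha-1}\rangle$. Applying Eq.~(\ref{main}) to both, we find that {\it for every real $\alpha$}
\begin{equation}
D(\alpha)=d-\alpha\Delta+o(\epsilon^2). \label{dimensions}
\end{equation}
The information dimension, $\alpha=1$, is included by monotonicity in $\alpha$.

The formula for $\nu(w)$, applied to the reversed flow, gives $\sum\lambda_i=\mu(w)=-\epsilon^2E/2+o(\epsilon^2)$ for the Lyapunov exponents of $\mu$, cf. \cite{FF}. By Eq.~(\ref{blocks}), $|\lambda_d|$ lies between $\mu(\beta^-)$ and $\mu(\beta^+)$, so it tends to $\lambda$. Thus $\Delta$ agrees with the Kaplan-Yorke codimension $\sum\lambda_i/\lambda_d$ up to $o(\epsilon^2)$. In particular, the Kaplan-Yorke formula holds to this order along every family that obeys our assumptions.

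It remains to see when self-averaging holds. Consider first a hyperbolic automorphism $A$ of a torus. The first assumption always holds, with $F$ the sum of the generalized eigenspaces of the eigenvalues of smallest modulus. {\it Equations (\ref{main}) and (\ref{dimensions}) hold for all smooth perturbations of $A$ if and only if $F$ is dense in the torus.} This covers every $A$ with an irreducible characteristic polynomial, since the closure of $F$ is an invariant subtorus.

Suppose that $F$ is dense. Up to a bounded term, $S_Tw_1$ is a sum of about $T$ terms $\hat w\circ A^{-j}$, where $\hat w$ is smooth and has zero mean. Since $\sigma^2$ is a bounded form, it suffices to check Eq.~(\ref{SA}) for smooth $\theta$ and a single Fourier mode $\hat w$. Density means that its wave vector has a non-zero restriction to $F$. This restriction grows exponentially with $j$, so the plaque average of $\theta\,\hat w\circ A^{-j}$ decays exponentially. The sum over $j$ is then bounded, and Eq.~(\ref{SA}) holds.

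Suppose that $F$ is not dense. Dividing the torus by the closure of $F$, and passing to a further quotient if necessary, we obtain an irreducible factor $A'$. Its fastest contraction rate $\lambda'$ is smaller than $\lambda$. In suitable integer coordinates $A(y,z)=(A'y,Jy+A''z)$. Let $\Phi_\epsilon$ be the time-$\epsilon$ map of a field on the factor with divergence $\cos2\pi y_1$, so that $E=1/2$. Perturb $A$ to
\[
(y,z)\mapsto(\Phi_\epsilon(A'y),\,Jy+A''z).
\]
A density that depends only on $y$ keeps this form. Hence $\mu$ is the product of the SRB measure of the factor and the volume in $z$. The factor obeys Eq.~(\ref{dimensions}), and so
\begin{equation}
D(\alpha)=d-\alpha\Delta\,\lambda/\lambda'+o(\epsilon^2). \label{failure}
\end{equation}
The universal formula underestimates all codimensions by the factor $\lambda/\lambda'$, although $A$ is exponentially mixing. For the product of a cat map and its square this factor is two.

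Two further classes rest on general properties of $\phi_T=T^{-1/2}S_Tw_1$ at $\epsilon=0$. By Eq.~(\ref{pressure}) these functions are bounded in $L^4$. Any weak limit point is invariant under the flow and has zero mean, so $\phi_T\to0$ weakly by ergodicity. Along a weak unstable plaque $\phi_T$ varies by $O(T^{-1/2})$. In a product box we use coordinates $(p,\omega)$. The point $p$ lies in a fixed stable plaque $\Sigma$ and labels the weak unstable plaque, while $\omega$ labels the stable plaque. We may then replace $\phi_T$ by its restriction $\bar\phi_T(p)$ to $\Sigma$, which is bounded in $L^4(\Sigma)$ and tends weakly to zero.

{\it If $G=0$, then Eq.~(\ref{SA}) holds for every $w_1$.} Indeed, the weak unstable holonomy has a bounded Jacobian. Each plaque average is therefore the integral of $\bar\phi_T$ against a bounded function, and it tends to zero boundedly.

For $G\neq0$, suppose that the weak unstable foliation is $C^1$. Its holonomy then transports stable vectors along weak unstable plaques. {\it If at one point the spaces $F(y)$, transported from the points $y$ of its weak unstable plaque, span the stable space, then Eq.~(\ref{SA}) holds for every $w_1$.} The proof is a soft form of transversality \cite{Tsujii}, and its first step is modeled on \cite{BV}.

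The fast foliation is $C^1$ inside each stable leaf \cite{HPS}. Hence each $\omega$ defines a $C^1$ foliation ${\cal F}_\omega$ of $\Sigma$. We claim that a non-zero covector at $p$ annihilates ${\cal F}_\omega$ only for a null set of $\omega$. Otherwise a covector field, parallel under the holonomy, annihilates $F$ on a subset of positive measure of a weak unstable plaque. This property is preserved by the flow. By martingale convergence, the subset has density tending to one in a sequence of Markov cylinders. We carry these forward to unit size, using bounded distortion, and then normalize the covectors and pass to a limit. We obtain a non-zero parallel covector that annihilates $F$ on an open piece of a weak unstable leaf. The forward images of this piece cover whole plaques through a dense set of points. This is a contradiction, because the spanning property holds on a non-empty open set.

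Up to a vanishing error, the left-hand side of Eq.~(\ref{SA}) divided by $T$ is the scalar product $(K\bar\phi_T,\bar\phi_T)$ in $L^2(\Sigma)$. Here $K=\int K_\omega\,d\omega$, and $K_\omega$ is a symmetric positive semidefinite operator that integrates along the leaves of ${\cal F}_\omega$ with a bounded non-negative kernel. In particular $K$ is bounded in $L^1$ and in $L^\infty$. The operator $K^N$, with $N=\dim\Sigma$, describes $N$ successive moves along independently chosen foliations. For fixed foliations the endpoint is a $C^1$ function of the moves. By the claim, each move almost surely raises the rank of this function until the rank is $N$. So the endpoint has an absolutely continuous distribution, and the kernel of $K^N$ is an integrable function.

Truncating this kernel at a large height gives a compact operator. The remainder is small from $L^\infty$ to $L^1$ and bounded in $L^3$. By interpolation it is small from $L^4$ to $L^2$. Therefore $K^N\bar\phi_T\to0$ in $L^2$. Jensen's inequality for the spectral measure of $K$ gives $(K\bar\phi_T,\bar\phi_T)^N\leq C(K^N\bar\phi_T,\bar\phi_T)\to0$, which proves Eq.~(\ref{SA}).

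As an example, take a volume-preserving Anosov diffeomorphism of the three-torus with a dominated splitting of its two-dimensional stable bundle. Conservation of volume gives the bunching inequality that makes the unstable foliation $C^1$ \cite{Hasselblatt}. The spanning condition fails only if $F$ and the unstable bundle are jointly integrable. This is excluded by accessibility, which is open and dense in this class \cite{HHU}. So the log-normal law holds for all perturbations of an open dense set of these non-conformal systems.

These results give a test that can be applied to a weakly driven system. When the divergence self-averages, the variance of $\ln n_l$ grows as $2\Delta\ln(1/l)$ and the correlation codimension is $2\Delta$. Here $\Delta$ can be measured in equilibrium. Equation (\ref{failure}) shows that a more slowly contracting subsystem, decoupled from the rest, reveals itself by a larger coefficient. Our proof needs uniform hyperbolicity and the domination (\ref{domination}), so it does not cover particles in turbulence. It also does not treat the correlation functions at separated points considered in \cite{Fouxon}, or orders $\alpha$ that grow as $\epsilon\to0$.

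\end{document}
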